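\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\I{\mathbb I}
\def\M{\mathbf M}
\def\cI{\mathcal I}
\def\cN{\mathcal N}
\def\eps{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\newcommand{\A}[1]{{\bf (#1)}}

\title[Fractional in Time P(I)DEs of Variable Order]{Heat Kernel Estimates and Anomalous Aggregation for Fractional in Time P(I)DEs of Variable Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two-sided bounds, for all times and all pairs of points, for the fundamental solution of $\partial_t^{\beta(x)}u=\operatorname{div}(a\nabla u)$, where the order $\beta$ and the uniformly elliptic matrix $a$ are merely measurable. They follow from a comparison with the Green functions of $\lambda^{\beta(x)}-L$ which holds for a general Markov generator $L$. We also obtain sharp short time bounds for stable driven motions, and exact long time asymptotics which describe the aggregation of mass at the minimum of $\beta$.
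\end{abstract}

\maketitle

\section{Introduction}

This article deals with the fundamental solution $p_\beta(t,x,y)$ of the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
\partial_t^{\beta(x)}u(t,x)=Lu(t,x),& t>0,\ x\in\R^d,\\
u(0,x)=f(x),& x\in\R^d.
\end{cases}
\end{equation}
Here $L$ generates a Markov process $X$, and the order $\beta(x)\in(0,1)$ of the Caputo derivative depends on the position. The model goes back to Chechkin, Gorenflo and Sokolov \cite{CGS}. It describes subdiffusion among traps of varying depth, and it governs the scaling limits of random walks with position dependent waiting times, see Kolokoltsov \cite{K09}, \cite{K22}.

For a constant order, $u(t,x)=\E_x[f(X_{Z_t})]$ where $Z$ is an inverse stable subordinator independent of $X$. The kernel is then the integral of a product of two known densities. After the analytic bounds of Eidelman and Kochubei \cite{EK}, this formula led Kelbert, Konakov and Menozzi \cite{KKM} to two-sided estimates for Brownian and stable driven SDEs. Chen, Kim, Kumagai and Wang \cite{CKKW} obtained global estimates for general subordinators on metric measure spaces, see also \cite{CK}, \cite{JK}. For a uniformly elliptic operator in divergence form and $d\ge3$, the upper and lower bounds take the form
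\begin{equation}\label{CONST}
\frac{C}{t^{\beta}|x-y|^{d-2}}\exp\Big(-c\Big\{\frac{|x-y|^2}{t^\beta}\Big\}^{1/(2-\beta)}\Big).
\end{equation}

When the time derivative depends on the position, the clock is coupled to the motion and the product formula is lost. This obstacle is pointed out in \cite[Section 5]{KKM}. Well-posedness and $L^2$ decay rates are known from Kian \textit{et al.} \cite{KSY}, \cite{KSS}. Fedotov and Han \cite{FH} found, by a formal computation on an interval, a long time profile that concentrates at the minimum of $\beta$. Savov and Toaldo \cite{ST} established this \textit{anomalous aggregation} for the Brownian motion on the line. They proved it for occupation times, and at fixed times under further conditions, in particular that the minimum is attained on a union of intervals. They also conjectured that it occurs for stable processes. We are not aware of earlier two-sided estimates for a space dependent order.

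The Laplace transform in time of $p_\beta$ is $\lambda^{\beta(y)-1}$ times the Green function of $\lambda^{\beta(\cdot)}-L$. Two obstacles stand between this identity and a pointwise estimate. The first is that $p_\beta$ is not monotone in time and has no semigroup property, so that neither a classical Tauberian theorem nor a chaining argument applies. We overcome it by inverting the Laplace transform separately for each path of $X$. The second is that the potentials $\lambda^{\beta(\cdot)}$ have unbounded contrast as $\lambda\to0$ or $\lambda\to\infty$. In general they do not satisfy, uniformly in $\lambda$, the reverse H\"older type conditions under which Shen \cite{Sh} and Mayboroda and Poggi \cite{MP} obtained two-sided Green function bounds. We therefore measure them through capacities.

The main result is Theorem \ref{DIFF}, which extends \eqref{CONST} to every measurable order bounded away from $0$ and $1$. It rests on the general comparison of Theorem \ref{COMP}. One consequence is that the short time decay is governed by the mountain pass level of $\beta$ between $x$ and $y$, so that it cannot be found by freezing the order at an endpoint. Theorem \ref{STABLE} treats stable driven motions. Theorem \ref{AGG} proves the leading term of the Fedotov--Han formula in every dimension. It also gives the exact aggregation threshold for Brownian and stable motions on the line, critical case included.

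Section \ref{OBJ} introduces the coupled clock and a formula for $p_\beta$. The results are stated in Section \ref{RES} and proved in Section \ref{PROOF}. Section \ref{PERS} lists some remaining questions. The elliptic estimate needed in the diffusive case is proved in Appendix \ref{APP}.

\section{Probabilistic Objects Associated with a Variable Order}\label{OBJ}

Let $E$ be $\R^d$ or the closure of a bounded domain. Let $X$ be a conservative Feller process on $E$, with generator $L$ and a positive continuous transition density $p(\tau,x,y)$. The traps are described by Borel functions $\beta$ and $n$, for which we always assume:
\begin{trivlist}
\item[\A{T}] There are $0<\beta_-\le\beta_+<1$ and $\Lambda\ge1$ such that, for $x\in E$ and $s>0$,
$$\beta_-\le\beta(x)\le\beta_+,\qquad \Lambda^{-1}s^{-1-\beta(x)}\le n(x,s)\le\Lambda s^{-1-\beta(x)}.$$
\end{trivlist}
We write $\asymp$ for two-sided bounds up to positive constants, and set
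$$\bar n(x,s):=\int_s^\infty n(x,v)dv\asymp s^{-\beta(x)},\qquad
\phi(x,\lambda):=\int_0^\infty(1-e^{-\lambda s})n(x,s)ds\asymp\lambda^{\beta(x)}.$$
The time derivative in \eqref{CP} is understood as $\partial_t\int_0^t\bar n(x,t-s)(u(s,x)-f(x))ds$. The \textit{Caputo case} is $\bar n(x,s)=s^{-\beta(x)}/\Gamma(1-\beta(x))$, for which $\phi(x,\lambda)=\lambda^{\beta(x)}$.

Given $X$, let $S$ be the increasing pure jump process with independent increments and jump intensity $n(X_\tau,s)\,d\tau\,ds$. Thus
$$\E[e^{-\lambda S_\tau}\mid X]=e^{-\Phi(\lambda)},\qquad \Phi(\lambda):=\int_0^\tau\phi(X_v,\lambda)dv.$$
Put $Z_t:=\inf\{\tau:S_\tau>t\}$ and $Y_t:=X_{Z_t}$. For a path $\omega$ of duration $\tau$, we denote by $\P^\omega$ the corresponding conditional law and abbreviate $S_\tau$ to $S$.

Let $\P^\tau_{x,y}$ be the law of the bridge of $X$ from $x$ to $y$ with duration $\tau$, and let $\M_{x,y}:=\int_0^\infty p(\tau,x,y)\P^\tau_{x,y}\,d\tau$. For a bounded $V\ge0$, the Green function of $V-L$ is
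$$G^V(x,y)=\int\exp\Big(-\int_0^\tau V(\omega_v)dv\Big)\M_{x,y}(d\omega).$$
We write $G_\lambda:=G^{\phi(\cdot,\lambda)}$, so that $G_\lambda(x,y)=\int e^{-\Phi(\lambda)}d\M_{x,y}$. If $\inf V>0$ and $q>0$ is a constant, the resolvent identities read
\begin{equation}\label{RESOLV}
G^V=G^q+G^q(q-V)G^V=G^q+G^V(q-V)G^q.
\end{equation}

\begin{proposition}[Representation of the density]\label{REP}
For every $t>0$, the law of $Y_t$ under $\P_x$ has the density
\begin{equation}\label{DENS}
p_\beta(t,x,y):=\int\E^\omega[\bar n(y,t-S);\,S<t]\;\M_{x,y}(d\omega).
\end{equation}
Moreover,
\begin{equation}\label{LAP}
\int_0^\infty e^{-\lambda t}p_\beta(t,x,y)dt=\lambda^{-1}\phi(y,\lambda)G_\lambda(x,y).
\end{equation}
\end{proposition}

\begin{proof}
The Laplace transform of $\bar n(y,\cdot)$ is $\phi(y,\lambda)/\lambda$, which gives \eqref{LAP}. By the compensation formula,
$$\P[Y_t\in A,\ S_{Z_t-}<t<S_{Z_t}\mid X]=\int_0^\infty\I_A(X_\tau)\,\E[\bar n(X_\tau,t-S_\tau);S_\tau<t\mid X]\,d\tau.$$
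Let $m(t)$ be this quantity for $A=E$. It suffices to show that $m\equiv1$. The Laplace transform of $m$ is $\lambda^{-1}\int_0^\infty\phi(X_\tau,\lambda)e^{-\int_0^\tau\phi(X_v,\lambda)dv}d\tau=\lambda^{-1}$, so $m=1$ almost everywhere. By Lemma \ref{CLOCK} below, $S_\tau$ has a bounded continuous conditional density, so the integrand defining $m$ is continuous in $t$. The same lemma bounds it by $Ce^{-c\tau}$, locally uniformly in $t>0$. Hence $m$ is continuous.
\end{proof}

By \eqref{LAP}, the Laplace transform $\hat u$ of $u(t,x)=\E_x[f(Y_t)]$ solves $(\phi-L)\hat u=\lambda^{-1}\phi f$. This is the transformed version of \eqref{CP}, which serves as the definition of a solution in \cite{KSY}. Thus $p_\beta$ is the fundamental solution. We always use its version \eqref{DENS}.

\section{Assumptions and Main Results}\label{RES}

\subsection{General Spatial Motions}
Whenever $G_{1/t}(x,y)<\infty$, define
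$$\cN(t,x,y):=\sup_{\lambda\ge1/t}\Big\{\log\frac{G_{1/t}(x,y)}{G_\lambda(x,y)}-2(\lambda t-1)\Big\}\ge0.$$

\begin{theorem}[Comparison with the Green function]\label{COMP}
There are $c,C>0$, depending only on $\beta_\pm$ and $\Lambda$, such that whenever $G_{1/t}(x,y)<\infty$,
$$c\,e^{-C\cN(t,x,y)}\le\frac{p_\beta(t,x,y)}{t^{-\beta(y)}G_{1/t}(x,y)}\le C\,e^{-\cN(t,x,y)}.$$
In particular, for every Borel set $A$ and every $t>0$,
\begin{equation}\label{ABEL}
\P_x[Y_t\in A]\le\frac Ct\int_0^\infty e^{-s/t}\,\P_x[Y_s\in A]\,ds.
\end{equation}
\end{theorem}

No symmetry or heat kernel bound is required of $X$. By \eqref{ABEL}, if the proportion of time spent in $A$ tends to $0$ in probability, then $\P_x[Y_t\in A]\to0$. Under \A{T}, aggregation in the sense of occupation times therefore always implies aggregation at fixed times.

\subsection{Diffusive Case}
We consider the assumptions:
\begin{trivlist}
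\item[\A{UE}] $L=\operatorname{div}(a\nabla)$, where $a$ is measurable, symmetric and $\Lambda^{-1}I\le a\le\Lambda I$.
\item[\A{LH}] $|\beta(x)-\beta(y)|\le\Lambda/\log(e+|x-y|^{-1})$ for all $x\ne y$.
\end{trivlist}
The second one, which H\"older continuous orders satisfy, is not needed for the main theorem.

Let $E=\R^d$ with $d\ge3$. For a bounded $V\ge0$ and a ball $B$, set
\begin{equation}\label{CAP}
\capa_V(B):=\inf_{g\in C_c^\infty(\R^d)}\Big\{\int_{\R^d}|\nabla g|^2+\int_BV(1-g)^2\Big\}.
\end{equation}
Up to normalization, this is the scattering length of $V\I_B$, see Kac and Luttinger \cite{KL} and Taylor \cite{Ta}. We associate with it a weight and a distance:
\begin{equation}\label{DIST}
w^V(z):=\sup_{r>0}\frac{\capa_V(B(z,r))}{r^{d-1}},\qquad
D^V(x,y):=\inf_\gamma\int_\gamma w^V(z)\,|dz|.
\end{equation}
The infimum is over rectifiable curves from $x$ to $y$. We write $D_\lambda$ for $D^V$ when $V=\lambda^{\beta(\cdot)}$, and put
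$$\cI(t,x,y):=\sup_{\lambda>0}\{D_\lambda(x,y)-\lambda t\}\in[0,\infty).$$
This function depends on $\beta$ alone.

\begin{theorem}[Two-sided bounds for a measurable order]\label{DIFF}
Assume \A{UE} and $d\ge3$. There are $c,C>0$, depending only on $d,\beta_\pm,\Lambda$, such that for all $t>0$ and $x\neq y$,
\begin{equation}\label{MAIN}
\frac{c\exp(-C\,\cI(t,x,y))}{t^{\beta(y)}|x-y|^{d-2}}\le p_\beta(t,x,y)\le\frac{C\exp(-c\,\cI(t,x,y))}{t^{\beta(y)}|x-y|^{d-2}}.
\end{equation}
\end{theorem}

\begin{corollary}[Explicit forms]\label{EXPL}
Assume \A{UE} and $d\ge3$.
\begin{trivlist}
\item[(i)] Under \A{LH}, the bounds \eqref{MAIN} hold for $t\le T$ with $D_\lambda(x,y)$ replaced by $\inf_\gamma\int_\gamma\lambda^{\beta(z)/2}|dz|$, the constants now depending also on $T$. For $x\neq y$,
$$\lim_{t\to0}\frac{\log\log(1/p_\beta(t,x,y))}{\log(1/t)}=\frac{b}{2-b},\qquad b:=\inf_\gamma\max_{z\in\gamma}\beta(z).$$
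\item[(ii)] If $\beta$ is $\mathbb Z^d$-periodic, the bounds \eqref{MAIN} hold for $t\ge|x-y|$ with $D_\lambda(x,y)$ replaced by $|x-y|(\int_{[0,1]^d}\lambda^{\beta(z)}dz)^{1/2}$, the constants now depending also on $\beta$.
\end{trivlist}
\end{corollary}

\textbf{Comments on the results.}
\begin{trivlist}
\item[-] \textbf{Constant order.} By scaling, $D_\lambda(x,y)=c_d\lambda^{\beta/2}|x-y|$, and \eqref{MAIN} reduces to \eqref{CONST}.
\item[-] \textbf{Diagonal regime.} By \eqref{SCALD} below, $D_{1/t}-1\le\cI\le D_{1/t}+D_{1/t}^{1/(1-\beta_+)}$. Hence $p_\beta\asymp t^{-\beta(y)}|x-y|^{2-d}$ holds exactly where $D_{1/t}(x,y)$ stays bounded.
\item[-] \textbf{Dimensions one and two.} Add to $X$ an independent Brownian motion in $\R^{3-d}$, and let $\beta$ and $n$ be constant in the new variables. By \eqref{DENS}, $p_\beta(t,x,y)$ is the integral over $z\in\R^{3-d}$ of the three-dimensional kernel from $(x,0)$ to $(y,z)$. Integrating \eqref{MAIN} gives two-sided bounds in these dimensions.
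\item[-] \textbf{Drifts.} On bounded time intervals, \eqref{MAIN} also holds for uniformly elliptic SDEs with Lipschitz diffusion matrix and bounded drift, see Remark \ref{DRIFT}. This covers the diffusions of \cite{KKM}.
\end{trivlist}

\subsection{Strictly Stable Case}
Let $E=\R^d$ and $0<\alpha<2\wedge d$. We assume:
\begin{trivlist}
\item[\A{S}] $p(\tau,x,y)\asymp\tau^{-d/\alpha}\wedge\tau|x-y|^{-d-\alpha}$ for $\tau\le1$.
\end{trivlist}
This holds for symmetric stable-like processes \cite{CKu}. It also holds for the non degenerate stable driven SDEs of \cite{K00} when the spherical density is smooth and positive.

\begin{theorem}\label{STABLE}
Under \A{S} and \A{LH}, there is $t_0>0$ such that, for $t\le t_0$ and $x\ne y$,
$$p_\beta(t,x,y)\asymp\frac{1}{t^{\beta(y)}|x-y|^{d-\alpha}}\wedge\frac{t^{\beta(x)}}{|x-y|^{d+\alpha}}.$$
\end{theorem}

In contrast with the diffusive case, the values of $\beta$ between $x$ and $y$ play no role.

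\subsection{Long Time Behaviour}
We consider the Caputo case in one of the two settings below. In both, $\beta$ is only measurable and $\beta_*:=\operatorname{ess\,inf}_K\beta$.
\begin{trivlist}
\item[\A{B}] $E=K$ is the closure of a bounded Lipschitz domain, and $X$ is the reflecting diffusion associated with an operator satisfying \A{UE}. We set
$$\Psi(\lambda):=\int_K\lambda^{\beta(z)}dz,\qquad\beta_0:=\beta_*.$$
\item[\A{L}] $E=\R$, $L=-(-\Delta)^{\alpha/2}$ with $1<\alpha\le2$, and $\beta$ equals a constant $\beta_\infty$ outside a compact interval $K$. With $\beta_c:=(1-1/\alpha)\beta_\infty$ and $c_\alpha:=\alpha\sin(\pi/\alpha)$, we set
$$\Psi(\lambda):=\int_K\lambda^{\beta(z)}dz+c_\alpha\lambda^{\beta_c},\qquad\beta_0:=\beta_*\wedge\beta_c.$$
\end{trivlist}

\begin{theorem}[Anomalous aggregation]\label{AGG}
Under \A{B} or \A{L}, for all distinct $x,y\in K$ and as $t\to\infty$,
\begin{equation}\label{FH}
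p_\beta(t,x,y)\sim\frac{t^{-\beta(y)}}{\Gamma(1+\beta_0-\beta(y))\,\Psi(1/t)},
\qquad
\int_K\Big|p_\beta(t,x,z)-\frac{t^{-\beta(z)}}{\Psi(1/t)}\Big|dz\to0.
\end{equation}
In particular, under \A{L}, with $m_*:=|\{z\in K:\beta(z)=\beta_*\}|$,
\begin{equation}\label{THRESH}
\lim_{t\to\infty}\P_x[Y_t\in K]=
\begin{cases}
1,&\beta_*<\beta_c,\\
m_*/(m_*+c_\alpha),&\beta_*=\beta_c,\\
0,&\beta_*>\beta_c.
\end{cases}
\end{equation}
Under \A{B}, and under \A{L} when $\beta_*<\beta_c$, we have $\beta(Y_t)\to\beta_*$ in probability.
\end{theorem}

\begin{remark}
Let $E=[0,1]$ and let $\beta$ be increasing and $C^1$ with $\beta'(0)>0$. Laplace's method turns \eqref{FH} into
$$p_\beta(t,x,y)\sim\frac{\beta'(0)\,t^{\beta(0)-\beta(y)}\log t}{\Gamma(1+\beta(0)-\beta(y))},$$
which is the leading term predicted in \cite{FH}. For $\alpha=2$, the threshold $\beta_c=\beta_\infty/2$ agrees with the one found in \cite{ST} for occupation times.
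\end{remark}

\section{Proof of the Main Results}\label{PROOF}

The constants $c,C$ may vary from one occurrence to the next. They depend only on the parameters of the statement being proved.

\subsection{The Clock Along a Fixed Path}
Fix a path $\omega$ of duration $\tau>0$. Under $\P^\omega$, the variable $S$ is infinitely divisible with L\'evy density $N(s)=\int_0^\tau n(\omega_v,s)dv$. Integrating \A{T} along the path gives, uniformly in $\omega$ and $\tau$,
\begin{equation}\label{SCAL}
\begin{gathered}
cM^{\beta_-}\Phi(\lambda)\le\Phi(M\lambda)\le CM^{\beta_+}\Phi(\lambda),\qquad M\ge1,\\
sN(s)\asymp\int_s^\infty N(v)dv\asymp\frac1s\int_0^svN(v)dv\asymp\Phi(1/s).
\end{gathered}
\end{equation}

\begin{lemma}[Bounds for the conditional clock]\label{CLOCK}
The variable $S$ has a bounded continuous density. For all $t,\lambda>0$ and $b\in[\beta_-,\beta_+]$,
\begin{align}
\E^\omega[(t-S)^{-b};S<t]&\le Ct^{-b}e^{2\lambda t-\Phi(\lambda)},\label{UP}\\
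\E^\omega[(t-S)^{-b};S<t]&\ge\tfrac12t^{-b}e^{-C\lambda t}\quad\text{if }\Phi(\lambda)\le8\lambda t.\label{LOW}
\end{align}
\end{lemma}

\begin{proof}
For $\lambda\ge0$, tilt the law of $S$ by $e^{\Phi(\lambda)-\lambda S}$. The new L\'evy density is $e^{-\lambda s}N(s)$. For $|\xi|>\lambda$, the modulus of the new characteristic function is at most
$$\exp\Big(-\int_0^{1/|\xi|}(1-\cos\xi s)e^{-\lambda s}N(s)ds\Big)\le e^{-c\Phi(|\xi|)}.$$
By \eqref{SCAL} and Fourier inversion, the tilted law has a continuous density $h_\lambda$, and
\begin{equation}\label{SUP}
\|h_\lambda\|_\infty\le C\mu\qquad\text{whenever }\mu\ge\lambda\text{ and }\Phi(\mu)\ge1.
\end{equation}
If $\Phi(\lambda)\ge1$, the left side of \eqref{UP} is therefore at most
$$e^{\lambda t-\Phi(\lambda)}\int_0^t(t-s)^{-b}h_\lambda(s)ds\le C\lambda t^{1-b}e^{\lambda t-\Phi(\lambda)},$$
which proves \eqref{UP} in this case.

If $\Phi(\lambda)<1$, we need the bound $Ct^{-b}$. Splitting the expectation at $S=t/2$, it is enough to show that $F(s):=\sup_{v\le s}vh_0(v)$ is bounded by a constant. Differentiating the Laplace transform of $S$ gives the classical identity
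$$sh_0(s)=\int_0^svN(v)h_0(s-v)dv.$$
For $v\ge s/2$ we use $vN(v)\le C\Phi(1/s)$, and for $v\le s/2$ we use $h_0(s-v)\le2F(s)/s$. With \eqref{SCAL} this yields
$$sh_0(s)\le C_1\Phi(1/s)(1+F(s)).$$
Define $s_0$ by $C_1\Phi(1/s_0)=1/2$. By \eqref{SCAL} we may take $\mu=C/s_0$ in \eqref{SUP}, so $F(s_0)\le C$. For $s\ge s_0$ we get $F(s)\le\max\{F(s_0),(1+F(s))/2\}$. Hence $F\le C$.

For \eqref{LOW}, let $\mu=M\lambda$. The sum of the jumps smaller than $1/\mu$ has mean at most $C\Phi(\mu)/\mu\le CM^{\beta_+-1}t$. This is at most $t/2$ for a large fixed $M$, and the sum is then smaller than $t$ with probability at least $1/2$. Independently, there is no larger jump with probability at least $e^{-C\Phi(\mu)}\ge e^{-C\lambda t}$. Thus $\P^\omega[S<t]\ge\frac12e^{-C\lambda t}$, and $(t-S)^{-b}\ge t^{-b}$ on this event.
\end{proof}

\subsection{Proof of Theorem \ref{COMP}}
We omit the arguments $x,y$. Integrating \eqref{UP} against $\M$ gives
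\begin{equation}\label{UPG}
p_\beta(t)\le Ct^{-\beta(y)}e^{2\lambda t}G_\lambda,\qquad\lambda>0.
\end{equation}
The infimum over $\lambda\ge1/t$ is the upper bound. The choice $\lambda=1/t$, together with \eqref{LAP}, gives \eqref{ABEL}. For each path, \eqref{LOW} applies when $\lambda$ is large. Hence $p_\beta(t)>0$, and so $\cN<\infty$.

By \eqref{SCAL}, there is a constant $M\ge1$ such that $\Phi(M/t)\ge2\Phi(1/t)$ for every path. Choose $\lambda:=(M+\cN)/t$. By the definition of $\cN$,
$$G_\lambda\ge e^{-\cN-2\lambda t}G_{1/t}\ge e^{-3\lambda t}G_{1/t}.$$
On the set $\{\Phi(\lambda)>8\lambda t\}$ we have $\Phi(\lambda)\ge4\lambda t+\Phi(1/t)$. These paths thus contribute at most $e^{-4\lambda t}G_{1/t}$ to $G_\lambda$. Consequently
$$\M[\Phi(\lambda)\le8\lambda t]\ge(e^{-3\lambda t}-e^{-4\lambda t})G_{1/t}\ge\tfrac12e^{-3\lambda t}G_{1/t}.$$
Integrating \eqref{LOW} over this set gives $p_\beta(t)\ge ct^{-\beta(y)}e^{-C(M+\cN)}G_{1/t}$. \qed

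\subsection{The Case of a Diffusive Spatial Motion}
We use the following estimate, which is proved in Appendix \ref{APP}.

\begin{lemma}[Green function bounds]\label{GREEN}
Assume \A{UE} and $d\ge3$. There are $c,C>0$, depending only on $d$ and $\Lambda$, such that for every Borel $V$ with $0<\inf V\le\sup V<\infty$ and all $x\ne y$,
$$c\,e^{-CD^V(x,y)}\le|x-y|^{d-2}G^V(x,y)\le C\,e^{-cD^V(x,y)}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{DIFF}]
The quantity $\capa_V$ increases with $V$, and $\capa_{MV}\le M\capa_V$ for $M\ge1$. Hence $D^{\phi(\cdot,\lambda)}\asymp D_\lambda$, and
\begin{equation}\label{SCALD}
D_\lambda\le D_{M\lambda}\le M^{\beta_+}D_\lambda,\qquad M\ge1.
\end{equation}
For $A\ge1$ and $M=A^{1/(1-\beta_+)}$, we deduce $AD_{M\lambda}-M\lambda t\le M(D_\lambda-\lambda t)$. The same inequality holds for any positive multiple of $D_\lambda$. Therefore, for each fixed $A>0$,
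\begin{equation}\label{ROB}
\sup_{\lambda>0}\{AD_\lambda-\lambda t\}\asymp\cI.
\end{equation}
By monotonicity, restricting such a supremum to $\lambda\ge1/t$ changes it by at most $1$.

The upper bound follows from \eqref{UPG}, Lemma \ref{GREEN} and \eqref{ROB}. For the lower bound, Lemma \ref{GREEN} gives
$$\cN\le C+\sup_{\lambda}\{CD_\lambda-2\lambda t\}\le C(1+\cI).$$
Since $D_{1/t}\le1+\cI$, it also gives $G_{1/t}\ge c|x-y|^{2-d}e^{-C\cI}$. We conclude by Theorem \ref{COMP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{EXPL}]
For a ball $B$ of radius $r$ we have
\begin{equation}\label{CAPB}
e^{-\|(-\Delta)^{-1}(V\I_B)\|_\infty}\int_BV\le\capa_V(B)\le\min\Big\{\int_BV,\ Cr^{d-2}\Big\}.
\end{equation}
For the upper bound, take $g=0$, or $g=1$ on $B$, in \eqref{CAP}. The lower bound follows from \eqref{EQUIL} below and Jensen's inequality. Let $V=\lambda^{\beta(\cdot)}$.

(i) Let $\lambda\ge1/T$ and $r_0=\lambda^{-\beta(z)/2}$. By \A{LH}, $V\asymp r_0^{-2}$ on $B(z,r_0)$. By \eqref{CAPB}, the ratio in \eqref{DIST} is at most $C/r_0$ for all $r$, and at least $c/r_0$ for $r=r_0$. Thus $w^V\asymp\lambda^{\beta/2}$. The first claim follows from \eqref{ROB} and the sentence after it.

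Fix $\eps>0$. A fixed curve on which $\beta\le b+\eps$ gives $D_\lambda\le C_\eps\lambda^{(b+\eps)/2}$ for $\lambda\ge1$. By uniform continuity, every curve from $x$ to $y$ contains an arc of length $c_\eps>0$ on which $\beta\ge b-\eps$. Hence $D_\lambda=\lambda^{b/2+o(1)}$ as $\lambda\to\infty$. It follows that $\cI=t^{-b/(2-b)+o(1)}$ as $t\to0$, which gives the limit.

(ii) Let $\lambda\le1$, $\bar V=\int_{[0,1]^d}V$ and $\beta_*=\operatorname{ess\,inf}\beta$. The set $\{\beta\le2\beta_*\}$ has positive measure, so $\|V\|_\infty=\lambda^{\beta_*}\le C\bar V^{1/2}$. The ratio in \eqref{DIST} is at most $C\|V\|_\infty$ for $r\le1$, and at most $C\min\{r\bar V,1/r\}$ for $r\ge1$. Thus $w^V\le C\bar V^{1/2}$.

For $r=\sqrt{d/\bar V}$ we have $\|(-\Delta)^{-1}(V\I_B)\|_\infty\le C(1+r^2\bar V)\le C$, and \eqref{CAPB} gives $w^V\ge c\bar V^{1/2}$. The resulting estimate $D_\lambda\asymp|x-y|\bar V^{1/2}$ extends to $\lambda\le\lambda_0$ for any fixed $\lambda_0$. If $\lambda_0$ is large and $t\ge|x-y|$, both sides are smaller than $\lambda t$ for $\lambda\ge\lambda_0$, so these values do not affect the suprema. We conclude by \eqref{ROB}.
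\end{proof}

\begin{remark}\label{DRIFT}
Let $a$ be Lipschitz, add a bounded drift $\mathbf b$ to $L$, and denote the new Green function by $\tilde G_\lambda$. For $\lambda\ge1/T$ we have $\Phi(\lambda)\ge c_T\tau$. Let $\mathcal Z$ be the Girsanov density. If $q>1$ is close to $1$, then $\mathcal Z^qe^{-\Phi(\lambda)}$ is at most $e^{-c_T\tau/2}$ times the Girsanov density for $q\mathbf b$. Its integral against $\M_{x,y}$ is thus bounded by a resolvent density, hence by $C|x-y|^{2-d}$. H\"older's inequality gives
$$|x-y|^{d-2}\tilde G_\lambda\le C(|x-y|^{d-2}G_\lambda)^{1-1/q}.$$
The same holds with the two processes exchanged. Hence $\tilde G_\lambda$ satisfies the bounds of Lemma \ref{GREEN} for $\lambda\ge1/T$, and \eqref{MAIN} follows for $t\le T$.
\end{remark}

\subsection{The Strictly Stable Case: Proof of Theorem \ref{STABLE}}
By the Chapman--Kolmogorov equation, the upper bound in \A{S} holds for all $\tau$ with an additional factor $e^{C\tau}$. Therefore, for large constants $q$,
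\begin{equation}\label{GQ}
G^q(x,y)\asymp|x-y|^{\alpha-d}\wedge q^{-2}|x-y|^{-d-\alpha}.
\end{equation}
Let $\lambda$ be large, $V=\phi(\cdot,\lambda)$, $G=G_\lambda$ and $\tau_z=\lambda^{-\beta(z)}\asymp1/V(z)$. We claim that
\begin{equation}\label{GH}
G(x,y)\asymp H(x,y):=|x-y|^{\alpha-d}\wedge\tau_x\tau_y|x-y|^{-d-\alpha}.
\end{equation}
For small $t$ this gives $G_{1/t}/G_\lambda\le C(\lambda t)^2$ for all $\lambda\ge1/t$. Then $\cN\le C$, and the theorem follows from Theorem \ref{COMP}.

Set $\bar\tau=\lambda^{-\beta_-}$, $\ell=\bar\tau^{1/(2\alpha)}$ and $\delta=\bar\tau\ell^{-\alpha}$, so that $\delta\to0$ as $\lambda\to\infty$. By \A{LH}, $\tau_z\asymp\tau_{z'}$ when $|z-z'|\le\ell$. The function $J(z):=(\ell\vee|z|)^{-d-\alpha}$ satisfies $\int J\le C\ell^{-\alpha}$ and $J*J\le C\ell^{-\alpha}J$. Also $H(x,y)\ge\tau_x\tau_yJ(x-y)$, with equality for $|x-y|\ge\ell$. Each argument below has a mirror version, based on the second identity in \eqref{RESOLV}, in which the two variables are exchanged.

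\textit{Upper bound.} Choose $q=c/\tau_x$ such that $q\le V$ on $B(x,\ell)$. By \eqref{RESOLV} and \eqref{GQ},
\begin{equation}\label{DUH}
G(x,y)\le G^q(x,y)+C\tau_x\int J(x-z)G(z,y)dz.
\end{equation}
Since $G\le G^{\inf V}$, the integral of $G$ in either variable is at most $C\bar\tau$, and $Q:=\sup G/H$ is finite. Integrating \eqref{DUH} in $y$ gives $\int G(x,y)dy\le C\tau_x$. The mirror version is $\int G(z,y)dz\le C\tau_y$.

Let $\tau_x\le\tau_y$, so that $G^q(x,y)\le CH(x,y)$. In the integral in \eqref{DUH}, the ball $B(y,\ell)$ contributes at most $C\tau_yJ(x-y)$. Its complement contributes at most $Q\bar\tau\tau_y\,J*J(x-y)$. Hence $G\le C(1+\delta Q)H$. The mirror version covers $\tau_y\le\tau_x$. Thus $Q\le C$ for large $\lambda$.

\textit{Lower bound.} Let $\tau_x\le\tau_y$, and choose $q=C/\tau_x$ such that $q\ge2V$ on $B(x,\ell)\cup B(y,\ell)$. Outside these balls, the upper bound gives
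$$G^q(x,z)V(z)G(z,y)\le C\tau_x^2\tau_yJ(x-z)J(z-y).$$
It follows from \eqref{RESOLV} that
$$G(x,y)\ge G^q(x,y)+\frac q2\int_{B(y,\ell)}G^q(x,z)G(z,y)dz-C\delta H(x,y).$$
If $|x-y|\le\ell$, the first term is at least $cH(x,y)$. With the mirror version, this proves \eqref{GH} for $|x-y|\le\ell$. In particular $\int_{B(y,\ell)}G(z,y)dz\ge c\tau_y$. If $|x-y|>\ell$, then $G^q(x,z)\ge c\tau_x^2J(x-y)$ on $B(y,\ell)$, so the second term is at least $cH(x,y)$. The mirror version completes the proof of \eqref{GH}. \qed

\subsection{Long Time Behaviour: Proof of Theorem \ref{AGG}}
Let $k(x,y):=|x-y|^{1/2-d}$. Since $K$ is bounded, we have $k\ge c$ and $\int_Kk(x,z)k(z,y)dz\le Ck(x,y)$ on $K^2$.

\textit{Step 1: the Green function.} We show that, uniformly on $K^2$ as $\lambda\to0$,
\begin{equation}\label{GAS}
G_\lambda(x,y)=\frac{1+o(1)}{\Psi(\lambda)}+O(k(x,y)).
\end{equation}
For $q\le1$ we have $G^q=1/h(q)+R_q$ with $|R_q|\le Ck$ on $K^2$. Under \A{B}, this holds with $h(q)=q|E|$, by the Gaussian upper bound for the Neumann heat kernel and its exponential convergence to $1/|E|$, see \cite{GS}. Under \A{L}, it holds with $h(q)=c_\alpha q^{1-1/\alpha}$, because $G^q(x,y)=\pi^{-1}\int_0^\infty\cos(\xi(x-y))(q+\xi^\alpha)^{-1}d\xi$.

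Take $q=\lambda$ under \A{B} and $q=\lambda^{\beta_\infty}$ under \A{L}. Then $W:=\lambda^{\beta(\cdot)}-q$ vanishes outside $K$, and
$$\|W\|_\infty\to0,\qquad h(q)+\int W\sim\Psi(\lambda),\qquad\int|W|\le C\Psi(\lambda).$$
By \eqref{RESOLV}, the function $g=G_\lambda(\cdot,y)$ satisfies, on $K$,
$$g=A+R_q(\cdot,y)-R_q(Wg),\qquad\text{where } h(q)A=1-\int Wg.$$
The operator $f\mapsto R_q(Wf)$ has norm $o(1)$ for the supremum norm, and also for the norm $\sup|f|/k(\cdot,y)$. The latter is finite for $g$, since $g\le G^{\lambda}(\cdot,y)$. The Neumann series gives $g=A(1+o(1))+O(k(\cdot,y))$. Inserting this in the equation for $A$ gives $A\Psi(\lambda)\to1$, which is \eqref{GAS}.

\textit{Step 2: inversion.} Fix $\pi/2<\vartheta<\vartheta'<\pi\wedge\frac{\pi}{2\beta_+}$. In the sector $|\arg z|<\vartheta'$ we have $\operatorname{Re}z^{\beta(\cdot)}\ge(c|z|)^{\beta(\cdot)}$. Hence $G_z(x,y):=\int e^{-\Phi(z)}d\M_{x,y}$ is holomorphic there for $x\neq y$, and $|G_z|\le G_{c|z|}$.

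Let $\mathcal C$ be the Hankel contour formed by the rays $\{\arg z=\pm\vartheta,\ |z|\ge1\}$ and the unit arc between them. For each path, the continuous function $t\mapsto\E^\omega[\bar n(y,t-S);S<t]$ has Laplace transform $z^{\beta(y)-1}e^{-\Phi(z)}$, which decays rapidly in the sector. We invert it along $\mathcal C/t$ and apply Fubini's theorem to get
\begin{equation}\label{HANKEL}
t^{\beta(y)}p_\beta(t,x,y)=\frac1{2\pi i}\int_{\mathcal C}e^zz^{\beta(y)-1}G_{z/t}(x,y)dz.
\end{equation}

The function $\Psi$ is a mixture of powers whose exponents have essential infimum $\beta_0$. Thus $\Psi(s\lambda)/\Psi(\lambda)\to s^{\beta_0}$ as $\lambda\to0$. Let $t\to\infty$, allowing $y$ to vary provided that $k(x,y)\Psi(1/t)\to0$. By \eqref{GAS}, $\Psi(1/t)G_{s/t}(x,y)\to s^{-\beta_0}$ for each $s>0$. By Vitali's theorem, this convergence extends to the sector. On $\mathcal C$, these functions are bounded by $\Psi(1/t)G_{c/t}\le C$. Dominated convergence in \eqref{HANKEL} and Hankel's formula for $1/\Gamma$ give the equivalent in \eqref{FH}.

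\textit{Step 3: integration.} By Step 2, the equivalent is uniform on the set of $y$ such that $k(x,y)\Psi(1/t)\le t^{-\beta_-/2}$. On the rest of $K$, both $p_\beta(t,x,y)$ and $t^{-\beta(y)}/\Psi(1/t)$ are at most $Ct^{-\beta_-/2}k(x,y)$, by \eqref{UPG} and \eqref{GAS}. The integral of this bound tends to $0$.

The measure $t^{-\beta(y)}dy/\Psi(1/t)$ on $K$ has mass at most $1$. For every $\eps>0$, the mass that it gives to $\{|\beta-\beta_0|>\eps\}$ tends to $0$. The Gamma factor may therefore be replaced by $1$ after integration, which proves the second part of \eqref{FH}. The remaining claims follow from it and from the definition of $\Psi$, since $t^{\beta_*}\int_Kt^{-\beta(z)}dz$ is $t^{o(1)}$ and tends to $|\{z\in K:\beta(z)=\beta_*\}|$. \qed

\section{Perspectives}\label{PERS}

The constants in the two exponentials of \eqref{MAIN} differ, as they do in Aronson's bounds. For smooth coefficients, it would be interesting to find the exact equivalent of $\log p_\beta$ in short time. For jump processes with a merely measurable order, Theorem \ref{COMP} applies, but we have not expressed its bounds in geometric terms. Finally, our constants degenerate as $\beta_+\to1$. Media that combine normal and anomalous regions would require a different estimate of the conditional clock.

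\appendix
\section{Derivation of the Green Function Bounds}\label{APP}

We prove Lemma \ref{GREEN}. As in \cite{Sh} and \cite{MP}, the upper bound uses the method of Agmon \cite{Ag} and the lower bound uses a chain of balls. Poggi \cite{Po} gives upper bounds for general potentials in terms of the landscape function. In our setting the Harnack constants of $V-L$ are not uniform in $V$, and Lemmas \ref{MV} and \ref{MOVES} replace that inequality. Lemma \ref{HARDY}(ii) is a version for potentials of the capacitary Hardy inequality of Chen, Xiao, Yang, Yuan and Zhang \cite{CXYYZ}, whose proof also uses a killed semigroup, see as well Hara \cite{Ha}.

All constants depend only on $d$ and $\Lambda$. We use three classical consequences of \A{UE}, see \cite{Ar}, \cite{FS}:
\begin{trivlist}
\item[-] $G^0(x,y)\asymp|x-y|^{2-d}$.
\item[-] Solutions satisfy the De Giorgi--Nash H\"older estimate, with some exponent $\eta>0$.
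\item[-] The transition density of $X$ killed outside $B(z,10\sigma)$ is at least $c\sigma^{-d}$ on $B(z,8\sigma)^2$, at times in $[\sigma^2,2\sigma^2]$.
\end{trivlist}
We write $w=w^V$, $D=D^V$, $e(f):=|\nabla f|^2+Vf^2$ and $\kappa(z,r):=r^{2-d}\capa_V(B(z,r))$. Then $w(z)=\sup_r\kappa(z,r)/r$, and
\begin{equation}\label{MON}
\kappa\le C,\qquad\kappa(z,r)\le(r'/r)^{d-2}\kappa(z',r')\quad\text{if }B(z,r)\subset B(z',r').
\end{equation}
Since $V$ is bounded, $\kappa$ is continuous and $w$ is bounded and lower semicontinuous. Thus $D(\cdot,y)$ is Lipschitz, and differentiation along lines gives $|\nabla D(\cdot,y)|\le w$ almost everywhere.

For a ball $B$, let $v_B(x):=1-\E_x\exp(-\int_0^\infty V\I_B(X_s)ds)$ and $\mu_B:=V\I_B(1-v_B)dz$. Denoting by $|\mu_B|$ the total mass, we have
\begin{equation}\label{EQUIL}
v_B=G^0\mu_B,\qquad|\mu_B|=\int a\nabla v_B\cdot\nabla v_B+\int_BV(1-v_B)^2\asymp\capa_V(B),
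\end{equation}
with equality when $L=\Delta$. The first identity is the Feynman--Kac formula, and testing it against $v_B$ gives the second. The first identity is also the Euler equation for the functional in \eqref{CAP} with $|\nabla g|^2$ replaced by $a\nabla g\cdot\nabla g$. Hence $v_B$ minimizes that functional over the homogeneous space $\dot H^1$.

\subsection{Upper Bound}
Set $w_r(z):=\sup_{\rho\le r}\kappa(z,\rho)/\rho$.

\begin{lemma}\label{HARDY}
Let $B=B(z,r)$. For $f$ in $H^1(B)$ and $H^1(2B)$ respectively,
$$\text{\rm(i)}\quad\kappa(z,r)\int_Bf^2\le Cr^2\int_Be(f),\qquad\qquad
\text{\rm(ii)}\quad\int_Bw_r^2f^2\le C\int_{2B}e(f).$$
Letting $r\to\infty$ gives $\int w^2f^2\le C\int e(f)$ for $f\in H^1(\R^d)$.
\end{lemma}

\begin{proof}
(i) Let $\bar f$ be the mean of $f$ on $B$. Extend $f-\bar f$ to a compactly supported $F_1$ with $\int|\nabla F_1|^2\le C\int_B|\nabla f|^2$. If $\bar f\ne0$, the trial function $-F_1/\bar f$ gives $\bar f^2\capa_V(B)\le C\int_Be(f)$. Poincar\'e's inequality and $\kappa\le C$ then yield (i).

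(ii) The statement does not involve $a$, so we take $L=\Delta$. Let $U=V\I_{2B}$, and let $P_s$ and $P_s^0$ be the semigroups of $\Delta-U$ and $\Delta$. Consider $B'=B(\xi,\rho)$ with $\xi\in B$ and $\rho\le r$. For $s\ge\rho^2$, the Markov property and \eqref{EQUIL} give
$$1-P_s1(\xi)\ge v_{B'}(\xi)-P^0_sv_{B'}(\xi)=\int_0^sP^0_v\mu_{B'}(\xi)dv\ge c\kappa(\xi,\rho).$$
Define $\bar f$ and $F_1$ as in (i), but for $2B$, and set $F=\bar f+F_1$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For almost every $\xi$,
\begin{align*}
(1-P_s1(\xi))|F(\xi)|&\le|F-P_sF|(\xi)+P_s^0(|F-F(\xi)|)(\xi)\\
&\le|F-P_sF|(\xi)+C\sqrt s\,\mathcal M|\nabla F|(\xi).
\end{align*}
Here we used that the mean of $|F-F(\xi)|$ on any ball $B(\xi,\rho')$ is at most $C\rho'\mathcal M|\nabla F|(\xi)$. Hence, almost everywhere on $B$,
$$w_r^2f^2\le C\sum_{s\in4^{\mathbb Z}}s^{-1}|F-P_sF|^2+C(\mathcal M|\nabla F|)^2.$$
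The maximal theorem bounds the integral of the last term. Since $1-v_{2B}$ is invariant under $P_s$, we may replace $F$ in the sum by $F_0:=F-\bar f(1-v_{2B})\in\dot H^1$. For $\zeta\ge0$ we have $\sum_{s\in4^{\mathbb Z}}s^{-1}(1-e^{-s\zeta})^2\le C\zeta$. The spectral theorem, extended from $H^1$ to $\dot H^1$ by density and Fatou's lemma, bounds the integral of the sum by
$$C\int(|\nabla F_0|^2+UF_0^2)\le C\int(|\nabla F|^2+UF^2)+C\bar f^2\capa_V(2B)\le C\int_{2B}e(f).\qedhere$$
\end{proof}

\begin{lemma}[Weighted mean value inequality]\label{MV}
There is $\theta=\theta(d,\Lambda)>0$ with the following property. Let $u$ be a continuous weak solution of $Lu=Vu$ in $B(x,R)$, and let $\psi$ be Lipschitz with $|\nabla\psi|\le\theta w$. Then $f:=e^\psi u$ satisfies
$$f(x)^2\le CR^{-d}\int_{B(x,R)}f^2.$$
\end{lemma}

\begin{proof}
By scaling, take $x=0$ and $R=2$, and write $B_r=B(0,r)$. Let $g\in H^1$ be bounded with compact support in $B_2$. Testing the equation against $e^\psi fg$ gives
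\begin{equation}\label{AGM}
\int g(a\nabla f\cdot\nabla f+Vf^2)+\frac12\int a\nabla(f^2)\cdot\nabla g=\int f^2a\nabla\psi\cdot(g\nabla\psi+\nabla g).
\end{equation}
For $g=\chi^2$, with $\chi$ a smooth cutoff, this yields $\int e(\chi f)\le C\int f^2(|\nabla\chi|^2+\theta^2w^2\chi^2)$. For small $\theta$, Lemma \ref{HARDY} absorbs the last term. Thus
$$\mathcal B:=\int_{B_1}(e(f)+f^2)\le C\int_{B_2}f^2.$$

Let $G=G^0(0,\cdot)$ and $\mathcal J:=\int_{B_1}G\,e(f)$. Since $V$ is bounded, H\"older continuity and Caccioppoli's inequality give $\int_{B_\rho}e(f)=O(\rho^{d-2+\eta'})$ as $\rho\to0$, for some $\eta'>0$. Therefore $\mathcal J<\infty$. We claim that
\begin{equation}\label{CLAIM}
\int_{B_{1/4}}f^2(Gw^2+w|\nabla G|)\le C(\mathcal J+\mathcal B).
\end{equation}

Assume this for the moment. In \eqref{AGM} take $g=\chi(G\wedge m)$, where $\chi=1$ on $B_{1/8}$ and $\chi$ is supported in $B_{1/4}$, and let $m\to\infty$. The measure $-L(G\wedge m)$ is a probability carried by $\{G=m\}$. Hence $\int a\nabla(f^2)\cdot\nabla g$ tends to
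$$f(0)^2+\int a\nabla\chi\cdot(G\nabla(f^2)-f^2\nabla G)=f(0)^2+O(\mathcal B),$$
where the term in $\nabla G$ is bounded by \eqref{CACC} below. We obtain
$$\tfrac12f(0)^2+c\mathcal J\le C\theta\mathcal J+C\mathcal B,$$
and the lemma follows for small $\theta$.

\textit{Proof of \eqref{CLAIM}.} The radii $\rho,r,l$ are now powers of $2$. Set
$$e_\rho:=\rho^{2-d}\int_{B_\rho}e(f),\qquad m_\rho:=\rho^{-d}\int_{B_\rho}f^2,\qquad A_\rho:=B_\rho\setminus B_{\rho/2}.$$
Since $d\ge3$, we have $\sum_{\rho\le1}e_\rho\le C\mathcal J$. Let $\rho\le1/4$, $z\in A_\rho$ and $r\le\rho/16$. The oscillation of $G$ on $B(z,2r)$ is at most $C\rho^{2-d}(r/\rho)^\eta$. Test $LG=0$ against $\chi^2f^2(G-G(z))$, with $\chi$ a cutoff between $B(z,r)$ and $B(z,2r)$. This bounds $\int_{B(z,r)}f^2|\nabla G|^2$ by the squared oscillation times $C\int_{B(z,2r)}(|\nabla f|^2+r^{-2}f^2)$. By the Cauchy--Schwarz inequality,
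\begin{equation}\label{CACC}
\frac1r\int_{B(z,r)}f^2|\nabla G|\le C\rho^{2-d}\Big(\frac r\rho\Big)^\eta\int_{B(z,2r)}(|\nabla f|^2+r^{-2}f^2).
\end{equation}
By \eqref{MON}, on $A_\rho$ we have
$$w\le w_{\rho/16}+Cq_\rho,\qquad q_\rho:=1+\sum_{2\rho\le r\le1}\frac{\kappa(0,r)}r\le\frac C\rho.$$

We first treat $w_{\rho/16}$. Covering $A_\rho$ by boundedly many balls of radius $\rho/16$, Lemma \ref{HARDY}(ii) gives $\int_{A_\rho}f^2Gw_{\rho/16}^2\le Ce_{2\rho}$. Next, $w_{\rho/16}\le C\sum_{r\le\rho/16}\kappa(\cdot,r)/r$. For each $r$, cover $A_\rho$ by balls $B(z,r)$, $z\in A_\rho$, whose doubles have bounded overlap. On such a ball, $\kappa(\cdot,r)\le C\kappa(z,2r)$. Then \eqref{CACC} and Lemma \ref{HARDY}(i) give
$$\int_{A_\rho}f^2|\nabla G|\frac{\kappa(\cdot,r)}r\le C\Big(\frac r\rho\Big)^\eta e_{2\rho}.$$
The sum over $r$ is at most $Ce_{2\rho}$.

By \eqref{CACC} with $r=\rho/16$, the contribution of $q_\rho$ on $A_\rho$ is at most $Ce_{2\rho}+C\rho q_\rho m_{2\rho}$. Altogether, the left side of \eqref{CLAIM} is bounded by
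$$C\mathcal J+C\sum_{\rho\le1}\rho\,m_\rho+C\sum_{\rho\le r\le1}\frac\rho r\,\kappa(0,r)\,m_\rho.$$
Poincar\'e's inequality on successive balls gives, for $\rho\le r$,
$$m_\rho\le Cm_r+C\log(2r/\rho)\sum_{\rho\le l\le r}e_l.$$
By Lemma \ref{HARDY}(i), $\kappa(0,r)m_r\le Ce_r$. For fixed $l$, the sum of $(\rho/r)\log(2r/\rho)$ over $\rho\le l\le r$ is bounded. The two sums above are therefore at most $Cm_1+C\sum_{l\le1}e_l$. This proves \eqref{CLAIM}.
\end{proof}

\begin{proof}[Proof of the upper bound in Lemma \ref{GREEN}]
Let $R=|x-y|$ and $\psi=\theta\min\{D(\cdot,y),D(x,y)\}$. For $\varphi\in L^2(B(y,R/3))$, set $f=e^\psi G^V(e^{-\psi}\varphi)\in H^1(\R^d)$. Testing the equation against $e^\psi f$ gives
$$\int(a\nabla f\cdot\nabla f+Vf^2-f^2a\nabla\psi\cdot\nabla\psi)=\int\varphi f.$$
For small $\theta$, Lemma \ref{HARDY} yields $\|\nabla f\|_2^2\le C\int\varphi f$. By Sobolev's inequality, $\|\nabla f\|_2\le CR\|\varphi\|_2$ and $\|f\|_{L^2(B(x,R/3))}\le CR^2\|\varphi\|_2$. Lemma \ref{MV} then gives $|f(x)|\le CR^{2-d/2}\|\varphi\|_2$. By duality,
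$$\|e^{-\psi}G^V(x,\cdot)\|_{L^2(B(y,R/3))}\le CR^{2-d/2}e^{-\psi(x)}.$$
We apply Lemma \ref{MV} again, at $y$ and with $-\psi$. Since $\psi(y)=0$, we get $G^V(x,y)\le CR^{2-d}e^{-\theta D(x,y)}$.
\end{proof}

\subsection{Lower Bound}
We move mass from $x$ and from $y$ along a curve until the two masses meet. A \textit{cell} is a pair $(z,\sigma)\in\R^d\times(0,\infty)$. It is \textit{open} if $\kappa(z,10\sigma)\le\eps_0$. A \textit{packet} in this cell is a nonzero finite measure $\nu$ on $\bar B(z,\sigma)$ such that
$$\|G^0\nu\|_\infty\le M\sigma^{2-d}|\nu|.$$

\begin{lemma}\label{MOVES}
For $M$ large and then $\eps_0$ small, every packet $\nu$ in an open cell $(z,\sigma)$ has the following properties.
\begin{trivlist}
\item[(i)] {\rm(Step.)} If $|z'-z|\le4\sigma$ and $\sigma/2\le\sigma'\le2\sigma$, there is a packet $\nu'$ in $(z',\sigma')$ with $G^V\nu'\le G^V\nu$ and $|\nu'|\ge c|\nu|$.
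\item[(ii)] {\rm(Dilation.)} There is a packet $\nu'$ in $(z,2\sigma)$ with $G^V\nu'\le G^V\nu$ and $|\nu'|\ge e^{-C\kappa(z,10\sigma)}|\nu|$.
\item[(iii)] {\rm(Meeting.)} For every packet $\tilde\nu$ in the same cell, $\int G^V\tilde\nu\,d\nu\ge c\sigma^{2-d}|\nu||\tilde\nu|$.
\end{trivlist}
\end{lemma}

\begin{proof}
Let $B=B(z,10\sigma)$. Start $X$ from $\nu$ and kill it at rate $V$. By \eqref{EQUIL}, the mass killed before the exit from $B$ is at most
\begin{equation}\label{LOSS}
\int v_B\,d\nu=\int G^0\nu\,d\mu_B\le CM\kappa(z,10\sigma)|\nu|.
\end{equation}
The Green function is excessive for the killed process. Hence $G^V\nu'\le G^V\nu$ whenever $\nu'$ is dominated by the distribution of that process at a stopping time.

(i) Let $B'=B(z',\sigma')$. The process killed only outside $B$ has, at time $\sigma^2$, a density at least $c_1|\nu|\I_{B'}/|B'|$. Let $\nu'$ be the minimum of this function and of the density of the process which is also killed at rate $V$. By \eqref{LOSS}, $|\nu'|\ge c_1|\nu|/2$ for small $\eps_0$. The density of $\nu'$ is then at most $2|\nu'|/|B'|$, so $\nu'$ is a packet for large $M$.

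(ii) Let $\zeta$ be the exit time from $B(z,2\sigma)$, and let $\nu'$ be the distribution of the killed process at $\zeta$. Then \eqref{LOSS} gives the bound on $|\nu'|$, and $|\nu'|\ge|\nu|/2$. By Hunt's switching identity,
$$G^0\nu'(\xi')\le\int\E_\xi[G^0(X_\zeta,\xi')]\nu(d\xi)=\int\E_{\xi'}[G^0(X_\zeta,\xi)]\nu(d\xi)\le C\sigma^{2-d}|\nu|.$$
This constant does not depend on $M$, so $\nu'$ is a packet for large $M$.

(iii) For the Green operators in $B$ with Dirichlet conditions,
$$G^V\tilde\nu\ge G^V_B\tilde\nu=G^0_B\tilde\nu-G^V_B(VG^0_B\tilde\nu)\ge G^0_B\tilde\nu-\|G^0\tilde\nu\|_\infty v_B.$$
Integrating against $\nu$ and using \eqref{LOSS} gives the lower bound $(c-CM^2\eps_0)\sigma^{2-d}|\nu||\tilde\nu|$.
\end{proof}

By \eqref{MON}, we have
\begin{equation}\label{OPEN}
\kappa(z,10\sigma)\le C\sigma w(z')\qquad\text{if }|z-z'|\le4\sigma.
\end{equation}
Fix $\eps>0$ so small that $(z,\sigma)$ is open whenever $\sigma w(z')\le\eps$ for some such $z'$.

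\begin{lemma}[Transport along a curve]\label{TRANS}
Let $\gamma:[s_1,s_2]\to\R^d$ be $1$-Lipschitz, and assume $\sigma_0w(\gamma(s_i))\le\eps$ for $i=1,2$. Then one can go from $(\gamma(s_1),\sigma_0)$ to $(\gamma(s_2),\sigma_0)$ through open cells, in at most
$$C\Big(1+\frac{s_2-s_1}{\sigma_0}+\int_{s_1}^{s_2}w(\gamma(s))ds\Big)$$
steps of the type in Lemma \ref{MOVES}(i).
\end{lemma}

\begin{proof}
We move among pairs $(s,\sigma)$ with $\sigma=2^{-j}\sigma_0$, $j\ge0$, and $\sigma w(\gamma(s))\le\eps$. We start from $(s_1,\sigma_0)$ and stop as soon as $s_2-s\le2\sigma$. Otherwise, let $\sigma^+=2\sigma\wedge\sigma_0$ and $J=[s+\sigma,s+2\sigma]$. If some $s'\in J$ satisfies $\sigma^+w(\gamma(s'))\le\eps$, we \textit{advance} to $(s',\sigma^+)$. If not, we \textit{descend} to $(s,\sigma/2)$.

At a descent, $1/|J|<2w(\gamma)/\eps$ everywhere on $J$. Two descents from the same level $\sigma$ are separated by an advance of length at least $\sigma/2$. Hence a point lies in at most three of the descent intervals of a given length. Summing a geometric series gives
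$$\sum_{\rm descents}\frac{\I_J(s)}{|J|}\le\frac{12}{\eps}\,w(\gamma(s)).$$
After integration, the number $k$ of descents is at most $12\eps^{-1}\int w(\gamma)$. There are at most $k$ advances from levels below $\sigma_0$, and at most $(s_2-s_1)/\sigma_0$ advances from level $\sigma_0$. After stopping, we step to $(\gamma(s_2),\sigma)$. We then return to level $\sigma_0$ in at most $k$ steps.
\end{proof}

\begin{proof}[Proof of the lower bound in Lemma \ref{GREEN}]
Let $\gamma:[0,\ell]\to\R^d$ join $x$ to $y$, parametrized by arc length. Put $R=|x-y|$ and $W=\int_\gamma w$. We show that $G^V(x,y)\ge cR^{2-d}e^{-CW}$.

For $\rho\in\{2^{-j}\ell:j\ge2\}$, let $W_\rho=\int_\rho^{2\rho}w(\gamma(s))ds$. Choose $s_\rho\in[\rho,2\rho]$ with $\rho\,w(\gamma(s_\rho))\le W_\rho$. Define the open cell
$$\mathcal C_\rho:=\begin{cases}(x,\rho),&W_\rho\le\eps,\\ (\gamma(s_\rho),\eps\rho/W_\rho),&W_\rho>\eps.\end{cases}$$
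We claim that each $\mathcal C_\rho$ contains a packet $\nu$ with $G^V\nu\le G^V(x,\cdot)$ and $|\nu|\ge\frac12e^{-CW}$.

For very small $\rho$ we have $W_\rho\le\eps$. As in Lemma \ref{MOVES}(ii), the exit distribution from $B(x,\rho)$ of the killed process started at $x$ is then a packet of mass at least $1/2$. Since $\sum_\rho W_\rho\le W$, it is enough to pass from $\mathcal C_\rho$ to $\mathcal C_{2\rho}$ while keeping a fraction $e^{-CW^*}$ of the mass, where $W^*=W_\rho+W_{2\rho}$.
\begin{trivlist}
\item[-] If $W_\rho\le\eps$ and $W_{2\rho}\le\eps$, we use a dilation. By \eqref{OPEN}, $\kappa(x,10\rho)\le CW_\rho$.
\item[-] Otherwise $W^*>\eps$, and we set $\sigma_0=\eps\rho/W^*$. We step to the centre $\gamma(s_\rho)$ if necessary, and decrease the radius to $\sigma_0$. We reach $\gamma(s_{2\rho})$ by Lemma \ref{TRANS}. We then increase the radius to that of $\mathcal C_{2\rho}$, and step to the centre $x$ if necessary. All these cells are open, and the number of steps is at most $C(1+W^*/\eps)\le CW^*$.
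\end{trivlist}
This proves the claim. The reversed curve gives numbers $\tilde W_\rho$, and packets $\tilde\nu$ with $G^V\tilde\nu\le G^V(y,\cdot)$ and the same lower bound on the mass. By symmetry of $G^V$, any two such packets, and any packets obtained from them by further steps, satisfy
\begin{equation}\label{PAIR}
G^V(x,y)\ge G^V\nu(y)\ge\int G^V\tilde\nu\,d\nu.
\end{equation}

There are at most $W/\eps$ values of $\rho$ with $W_\rho\vee\tilde W_\rho>\eps$. Suppose first that $W_\rho\vee\tilde W_\rho\le\eps$ for some $\rho\ge R$, and take the smallest such $\rho$. Then $\rho\le CR\,2^{W/\eps}$. One step leads from $(x,\rho)$ to $(y,\rho)$. By \eqref{PAIR} and Lemma \ref{MOVES}(iii),
$$G^V(x,y)\ge c\rho^{2-d}e^{-CW}\ge cR^{2-d}e^{-CW}.$$

If there is no such $\rho$, then $\ell\le CR\,2^{W/\eps}$. Take $\rho=\ell/4$ and $\sigma_0=\eps\rho/(\eps+W)$. As above, we bring both packets to cells of radius $\sigma_0$ centred at the two selected points of $\gamma$. Lemma \ref{TRANS} then moves the first packet to the cell of the second. This takes at most $C(1+W)$ steps. Since $\sigma_0\le\ell$, we get
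$$G^V(x,y)\ge c\,\ell^{2-d}e^{-CW}\ge cR^{2-d}e^{-CW}.$$
Optimizing over $\gamma$ completes the proof.
\end{proof}

\end{document}
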